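\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\IMJ}{\mathrm{IM}_J}
\newcommand{\LID}{\mathrm{LID}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{Ryser's formula and the colored Jones weight system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Colored Jones function, weight systems, permanents,
inclusion--exclusion}

\begin{abstract}
Garoufalidis and Loebl expressed the weight system of the colored Jones
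function as a permanent, and also as a signed count of systems of cycles of
chords. We give a short proof of both results. The point is that the state
sum which defines the weight system becomes, once one of its local weights
is split in two, Ryser's inclusion--exclusion formula for a permanent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

The colored Jones function of a knot has a weight system $W_J$, which assigns
to a chord diagram a polynomial in the color $\la$. In their proof of the
Melvin--Morton--Rozansky conjecture, Bar-Natan and Garoufalidis identified the
top coefficient of this polynomial with the permanent of the intersection
matrix, and they also gave a formula for the whole polynomial, \cite{BG}.
Recursions for the framed and unframed weight systems are due to Chmutov and
Varchenko and to Vaintrob, \cite{CV,V}.

In 2002, Garoufalidis and Loebl showed that all of $W_J$ is a permanent, and
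that it counts certain systems of cycles, \cite{GL}. These are Theorems
\ref{thm.1} and \ref{thm.2} below. Loebl and Moffatt later found a permanent
formula for the Jones polynomial of a link, \cite{LM}.

The proof in \cite{GL} is the only earlier one that we know. It expands a
state sum into systems of arcs, discards most of them by a series of
cancellation lemmas, and determines the signs of the survivors along their
cycles. The permanent is then reached through a three-vertex gadget and a case
analysis. Here we leave the state sum unexpanded and recognize it as Ryser's
formula, \cite{Ry}. This gives the permanent at once, and the cycles appear
when a product is multiplied out.

Some ingredients are borrowed. The operator $\hat B$ of Section
\ref{sec.review} comes from \cite{BG}, as does the idea that finite
differences in the state sum pick out a coefficient. The labels of a state are
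read off from the intersections of chords as in \cite{BG,GL}. Moreover, our
intermediate identity \eqref{eq.G} is a rewriting of the constant-term formula
sketched at the end of \cite{BG}, as we recall that formula, and we claim no
novelty for it. Our contribution is the direct passage from the state sum to a
permanent. The proofs assume nothing from these papers beyond the definition
of $W_J$.

\subsection{Statement of the results}

Throughout, $W_J$ is the $0$-framed weight system with value $1$ on the empty
diagram (see Section \ref{sec.review}), and
$$
d=\la+2 .
$$
Let $D$ be a chord diagram on an oriented line. Its chords $1,\dots,n$ have
endpoints $p_i<q_i$ and are numbered so that $p_1<\dots<p_n$. Two chords
\emph{cross} if their endpoints alternate, and $i$ is \emph{nested} in $j$ if
$p_j<p_i<q_i<q_j$. The intersection matrix $\IM(D)$ has $(i,j)$ entry
$\operatorname{sign}(i-j)$ when $i$ and $j$ cross, and $0$ otherwise. Its
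blow-up $\IMJ(D)$ is the $3n\times 3n$ matrix with blocks
$$
\IMJ(D)_{ij}=\begin{cases}
A_0 & \text{if $i=j$,}\\
A_+ & \text{if $i,j$ cross and $i>j$,}\\
A_- & \text{if $i,j$ cross and $i<j$,}\\
A_c=A_++A_- & \text{if $i$ is nested in $j$,}\\
0 & \text{otherwise,}
\end{cases}
$$
where
$$
A_0=\begin{bmatrix} d&0&0\\ 0&d&1\\ \la&-d&1\end{bmatrix},\qquad
A_+=\begin{bmatrix} 1&1&0\\ 0&0&0\\ 0&0&0\end{bmatrix},\qquad
A_-=\begin{bmatrix} 0&0&0\\ -1&-1&0\\ 0&0&0\end{bmatrix}.
$$

\begin{theorem}[{\cite[Theorem 1]{GL}}]
\label{thm.1}
Every chord diagram $D$ satisfies $W_J(D)=\Per(\IMJ(D))$.
\end{theorem}

The second formula uses the \emph{labeled intersection digraph} $\LID(D)$ on
the vertices $1,\dots,n$. It has an uncolored arc $i\to j$ for each crossing
pair $i<j$, a red arc $i\to j$ whenever $i$ is nested in $j$, and a loop at
every vertex.

\begin{definition}
\label{def.acc}
A \emph{thickened arc} has one thick end and one thin end, and is of one of
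three kinds:
\begin{itemize}
\item an uncolored arc $i\to j$, thick at $i$ or thick at $j$;
\item a red arc $i\to j$ or its reverse $j\to i$, in both cases thick at $i$;
\item a loop, thick at its initial end; it counts as leaving its vertex.
\end{itemize}
A set $K$ of thickened arcs is \emph{acceptable} if, at each vertex,
\begin{itemize}
\item[(a)] among the arcs of $K$ that are thick there, at most one enters and
at most one leaves;
\item[(b)] $K$ has equally many thick ends and thin ends.
\end{itemize}
Let $\deg_4(K)$ be the number of vertices with two thick ends (hence of degree
$4$), and let $a(K)$ be the number of arcs of $K$ that are thick at their
initial end.
\end{definition}

As in \cite{GL}, the two thickened arcs that come from one arc of $\LID(D)$
may both belong to $K$.

\begin{theorem}[{\cite[Theorem 2]{GL}}]
\label{thm.2}
Every chord diagram $D$ with $n$ chords satisfies
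$$
W_J(D)=\sum_{K\ \mathrm{acceptable}}(-1)^{a(K)}\,2^{\deg_4(K)}\,
d^{\,n-\deg_4(K)}.
$$
\end{theorem}

\begin{corollary}[\cite{GL}]
\label{cor.1}
As a polynomial in $d$, the coefficient of $d^{\,n-s}$ in $W_J(D)$ is
$2^s\sum_K(-1)^{a(K)}$, summed over the acceptable $K$ with $\deg_4(K)=s$.
\end{corollary}

\begin{corollary}[\cite{BG}]
\label{cor.2}
$W_J(D)$ has degree at most $n$ in $\la$, and its coefficient of $\la^n$ is
$\Per(\IM(D))$.
\end{corollary}

\subsection{Plan of the proof}

Section \ref{sec.review} writes the definition of $W_J$ as a state sum.
Section \ref{sec.sum} evaluates the sum as a permanent of size $2n$ (Theorem
\ref{thm.3}). Theorems \ref{thm.1} and \ref{thm.2} are read off from this in
Section \ref{sec.convert}, independently of each other. Section \ref{sec.cor}
treats the corollaries, and Section \ref{sec.ex} gives two examples.

\section{A review of the state sum for $W_J$}
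\label{sec.review}

We recall the definition of $W_J$ from \cite[Section 4.2]{BG}, which is also
the starting point of \cite{GL}. Since $W_J(D)$ is a polynomial in $\la$, we
may fix an integer $\la\ge0$. The irreducible $\fsl_2$-module $V_\la$ has a
basis $v_0,\dots,v_\la$ with
$$
fv_k=(k+1)v_{k+1},\qquad ev_k=(\la+1-k)v_{k-1},\qquad hv_k=(\la-2k)v_k,
$$
where $v_{-1}=v_{\la+1}=0$. The $0$-framed Casimir tensor
$\hat B=f\otimes e+e\otimes f+\frac12\bigl(h\otimes h-\la(\la+2)\bigr)$ acts by
\begin{equation}
\label{eq.B}
\begin{aligned}
\hat B(v_k\otimes v_l)={}&(k+1)(\la+1-l)\,v_{k+1}\otimes v_{l-1}\\
&+(\la+1-k)(l+1)\,v_{k-1}\otimes v_{l+1}\\
&+\bigl(2kl-\la(k+l+1)\bigr)\,v_k\otimes v_l .
\end{aligned}
\end{equation}
Put a copy of $\hat B$ on each chord, with one tensor factor at each endpoint,
and apply the operators in their order along the line. The result is a scalar
endomorphism of $V_\la$, and the scalar is $W_J(D)$.

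Say that chord $j$ \emph{covers} the points strictly between $p_j$ and $q_j$.
For $t=(t_1,\dots,t_n)$, define the linear forms
$$
L_i(t)=\sum_{j\text{ covers }p_i}t_j,\qquad
R_i(t)=\sum_{j\text{ covers }q_i}t_j .
$$

\begin{lemma}
\label{lem.state}
We have
\begin{equation}
\label{eq.state}
W_J(D)=\sum_{m\in\{-1,0,1\}^n}\ \prod_{i=1}^n
w_{m_i}\bigl(L_i(m),R_i(m)\bigr),
\end{equation}
where
$$
w_1(k,r)=(k+1)(\la-r),\qquad w_{-1}(k,r)=(\la+1-k)\,r,\qquad
w_0=-w_1-w_{-1}.
$$
\end{lemma}

\begin{proof}
Start with $v_0$ at the left end of the line, and choose one of the three
terms of \eqref{eq.B} for each chord. The index of the basis vector changes by
some $m_i\in\{1,-1,0\}$ at $p_i$, and by $-m_i$ at $q_i$. So the index at any
point other than an endpoint is the sum of the $m_j$ over the chords covering
that point. In particular, it is $k=L_i(m)$ just before $p_i$, it is
$r=R_i(m)$ just after $q_i$, and it is $l=r+m_i$ just before $q_i$. With this
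value of $l$, the three coefficients in \eqref{eq.B} become $w_1$, $w_{-1}$
and $2kr-\la(k+r+1)=-w_1-w_{-1}$.

The sum \eqref{eq.state} also includes those $m$ for which the index leaves
$\{0,\dots,\la\}$. They contribute zero. Indeed, the index ends at $0$, so it
must step from $-1$ to $0$ or from $\la+1$ to $\la$, and the coefficient of
such a step in \eqref{eq.B} vanishes.
\end{proof}

We have used the two indices just \emph{outside} a chord because the three
weights then add up to zero. For an isolated chord, this is the $1$-term
relation.

\section{Understanding the state sum}
\label{sec.sum}

Write $[\mu]P$ for the coefficient of a monomial $\mu$ in a polynomial $P$. By
the definition of the permanent, an $N\times N$ matrix $M$ satisfies
\begin{equation}
\label{eq.per}
\Per(M)=[u_1\cdots u_N]\ \prod_{i=1}^N\ \sum_{j=1}^N M_{ij}u_j .
\end{equation}
Applied to this product, the next lemma is Ryser's formula, \cite{Ry}. We
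write $|u|=u_1+\dots+u_N$.

\begin{lemma}
\label{lem.ryser}
If $P(u_1,\dots,u_N)$ is a polynomial of total degree at most $N$, then
$$
\sum_{u\in\{0,1\}^N}(-1)^{N-|u|}P(u)=[u_1\cdots u_N]\,P .
$$
\end{lemma}

\begin{proof}
We may assume that $P$ is a monomial. If it omits some $u_j$, the terms with
$u_j=0$ and $u_j=1$ cancel. Otherwise $P=u_1\cdots u_N$, and the sum is $1$.
\end{proof}

Give each chord two variables $x_i,y_i$, and put
$$
t_i=x_i+y_i,\qquad X=x_1\cdots x_n,\qquad Y=y_1\cdots y_n .
$$
From now on, $L_i$ and $R_i$ without an argument mean $L_i(t)$ and $R_i(t)$.

\begin{theorem}
\label{thm.3}
Let $F_i=(dx_i+L_i)(\la x_i-R_i)$. Then
$$
W_J(D)=[XY]\,F_1\cdots F_n .
$$
\end{theorem}

By \eqref{eq.per}, the right side is a permanent of size $2n$.

\begin{proof}
The polynomial
$$
g(\xi;k,r)=(d\xi+k-\la-1)(\la\xi-r)
$$
equals $w_1(k,r)$ at $\xi=1$ and $w_{-1}(k,r)$ at $\xi=0$. Since
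$w_0=-w_1-w_{-1}$, for each $\nu\in\{-1,0,1\}$ we get
$$
w_\nu(k,r)=\sum_{\substack{\xi,\eta\in\{0,1\}\\ \xi+\eta-1=\nu}}
(-1)^{\xi+\eta}\,g(\xi;k,r).
$$
Substitute this in \eqref{eq.state} for every chord. With
$\mathbf 1=(1,\dots,1)$, the result is
$$
W_J(D)=\sum_{x,y\in\{0,1\}^n}(-1)^{|x|+|y|}\prod_{i=1}^n
g\bigl(x_i;\,L_i(x+y-\mathbf 1),\,R_i(x+y-\mathbf 1)\bigr).
$$
The product consists of $2n$ affine functions of the $2n$ variables $x_i,y_i$.
By Lemma \ref{lem.ryser}, the sum is its coefficient of $XY$. As $XY$ has
degree $2n$, we may delete the constant terms of the affine functions. What
remains of the $i$th factor is $F_i$.
\end{proof}

\section{Converting to the two formulas}
\label{sec.convert}

Both conversions use the following restatement of the definitions. Chord $j$
covers
\begin{equation}
\label{eq.dict}
\begin{array}{ll}
p_i\text{ but not }q_i & \text{exactly when $i,j$ cross and $i>j$,}\\
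q_i\text{ but not }p_i & \text{exactly when $i,j$ cross and $i<j$,}\\
\text{both $p_i$ and $q_i$} & \text{exactly when $i$ is nested in $j$.}
\end{array}
\end{equation}

\subsection{The blown-up intersection matrix}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Apply \eqref{eq.per} to $\IMJ(D)$, with variables $x_j,y_j,z_j$ for the three
columns of chord $j$. By \eqref{eq.dict}, the three rows of chord $i$ give the
linear forms
$$
dx_i+L_i,\qquad z_i+(dy_i-R_i),\qquad z_i+(\la x_i-dy_i).
$$
The variable $z_i$ occurs in no other row. Its coefficient in the product of
the last two forms is the sum of the two parentheses, namely $\la x_i-R_i$.
Hence $\Per(\IMJ(D))=[XY]\,F_1\cdots F_n$, and Theorem \ref{thm.3} applies.
\end{proof}

\subsection{Acceptable sets}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Put $S_i=R_i+t_i$ and
$$
G_i=dx_iy_i+dx_iL_i-dx_iS_i-L_iS_i .
$$
Multiplying out shows that $G_i=F_i+(x_i-y_i)L_i-d(\la+1)x_i^2$. In Theorem
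\ref{thm.3}, replace $F_i$ by $G_i$, one $i$ at a time. The multiple of
$x_i^2$ contributes nothing to the coefficient of $XY$. Neither does
$(x_i-y_i)L_i$, because exchanging $x_i$ and $y_i$ reverses its sign while
fixing $XY$ and all $F_j,G_j$ with $j\ne i$. Thus
\begin{equation}
\label{eq.G}
W_J(D)=[XY]\,G_1\cdots G_n .
\end{equation}

Consider the thickened arcs that are thick at $i$. By \eqref{eq.dict}, those
entering $i$ correspond to the summands $t_j$ of $L_i$, and those leaving $i$
to the summands $t_j$ of $S_i$. In each case $j$ is the thin end; the summand
$t_i$ of $S_i$ is the loop. So the four terms of $G_i$ select no arc, one
entering arc, one leaving arc, or one of each, and a leaving arc carries a
minus sign.

It follows that $G_1\cdots G_n$ is a sum over the sets $K$ that satisfy
condition (a) of Definition \ref{def.acc}. If $K$ has $\alpha_i$ thick ends
and $\beta_i$ thin ends at $i$, its term is
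$$
(-1)^{a(K)}\prod_{i=1}^n c_i\,(x_i+y_i)^{\beta_i},\qquad
c_i=\begin{cases} dx_iy_i&\text{if }\alpha_i=0,\\
dx_i&\text{if }\alpha_i=1,\\ 1&\text{if }\alpha_i=2.\end{cases}
$$
The $i$th factor is homogeneous of degree $2-\alpha_i+\beta_i$ in $x_i,y_i$.
Its coefficient of $x_iy_i$ therefore vanishes unless $\alpha_i=\beta_i$,
which is condition (b). For $\alpha_i=\beta_i=0,1,2$ the coefficient is
$d,d,2$ respectively. Hence only acceptable sets contribute to \eqref{eq.G},
and each contributes $(-1)^{a(K)}2^{\deg_4(K)}d^{\,n-\deg_4(K)}$.
\end{proof}

\begin{remark}
The same proof gives the auxiliary identity $J'(G)=J(G)$ of
\cite[Theorem 3]{GL}, in which $\LID(D)$ is replaced by any digraph $G$ with
uncolored arcs, red arcs and one loop at each vertex, and each arc carries a
variable. Define $L_i$ and $S_i$ from the arcs thick at $i$ as above,
multiplying each summand $t_j$ by the variable of its arc, and put
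$R_i=S_i-t_i$. The right side of \eqref{eq.state} is then $J'(G)$; the weights
of the three colors $I,B_0^+,B_0^-$ of \cite{GL} add up to our $w_0$. The
passage from \eqref{eq.state} to \eqref{eq.G} used only that $L_i$ and $R_i$
are linear forms. In the final expansion each $K$ acquires the product of its
arc variables, and the resulting sum is $J(G)$.
\end{remark}

\section{Proof of the corollaries}
\label{sec.cor}

Corollary \ref{cor.1} follows by collecting powers of $d$ in Theorem
\ref{thm.2}. For Corollary \ref{cor.2}, note that
$$
F_i\equiv \la\,x_i(L_i-R_i)-(2x_i+L_i)R_i \pmod{x_i^2}.
$$
By Theorem \ref{thm.3}, $W_J(D)$ thus has degree at most $n$ in $\la$, and its
coefficient of $\la^n$ is
$$
[XY]\prod_{i=1}^n x_i(L_i-R_i)=[Y]\prod_{i=1}^n\bigl(L_i(y)-R_i(y)\bigr).
$$
By \eqref{eq.dict} we have $L_i(y)-R_i(y)=\sum_j\IM(D)_{ij}\,y_j$, so
\eqref{eq.per} identifies this coefficient with $\Per(\IM(D))$. \qed

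\section{Numerical examples}
\label{sec.ex}

\begin{example}
For two crossing chords, $L_1=R_2=0$, $R_1=t_2$ and $L_2=t_1$. Theorem
\ref{thm.3} gives
$$
W_J(D)=\Per\begin{bmatrix}
d&0&0&0\\ \la&0&-1&-1\\ 1&1&d&0\\ 0&0&\la&0
\end{bmatrix}=-\la(\la+2).
$$
In Theorem \ref{thm.2}, the four sets made only of loops (including the empty
set) cancel. The set of both thickenings of $1\to2$ contributes $-d^2$, and
the same set with the loop at $2$ added contributes $2d$. The total is again
$-\la(\la+2)$.
\end{example}

\begin{example}
The running example of \cite{GL} has chords $(1,5),(2,7),(3,6),(4,8)$. Here
$$
(L_i)=(0,\ t_1,\ t_1+t_2,\ t_1+t_2+t_3),\qquad
(R_i)=(t_2+t_3+t_4,\ t_4,\ t_2+t_4,\ 0).
$$
The factors $dx_1$ of $F_1$ and $\la x_4$ of $F_4$ use up $x_1$ and $x_4$, so
we set $x_1=x_4=0$ in the other factors and obtain
$$
W_J(D)=-\la d\;[y_1x_2y_2x_3y_3y_4]\ (t_2+t_3+y_4)(y_1+t_2+t_3)\,F_3F_2 .
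$$
Extracting $x_3y_3$ leaves, modulo squares of the variables,
$$
\bigl(-4y_1y_4+(2\la-4)\,t_2y_1-(2d+4)\,t_2y_4-6t_2^2\bigr)
\bigl(x_2(\la y_1-dy_4)-y_1y_4\bigr),
$$
in which $y_1x_2y_2y_4$ has coefficient $20-4\la d$. Hence
$$
W_J(D)=4\la d\,(\la d-5)=4\la^4+16\la^3-4\la^2-40\la,
$$
in agreement with the computer calculation in \cite{GL}.
\end{example}

\end{document}
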